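\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cl}{cl}

\title{A Short Proof of the Three-Supply Lower Bound\\ for Pressure-Driven Hydrogen Charging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the complexity of deciding whether three unit-capacity supply cylinders can fill $n$ demand cylinders, one after another, when hydrogen moves only from higher to lower pressure.
Let $L$ be the input length.
Sato, Wu and Yagiura proved that, under the exponential time hypothesis (ETH), no deterministic algorithm decides this in $2^{o(n\log n)}\poly(L)$ time, even if all pressures are positive integers.

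We give a short, self-contained proof of their theorem.
It uses two kinds of small demand cylinders and one large one.
If the two kinds are read as horizontal and vertical steps, a filling order is a staircase path, and to second order the residual supply pressures depend only on the area under this path.
Two pressure tests then prescribe the area exactly.
The result is a polynomial-time many-one reduction from 3SAT with $m$ clauses to instances with $O(m/\log m)$ demand cylinders.
\end{abstract}

\section{Introduction}

A hydrogen station fills a tank by connecting it in turn to storage cylinders at different pressures.
Sato, Wu and Yagiura~\cite{swy} modeled this process as the \emph{target hydrogen charging problem} (THCP), which asks whether given supply cylinders can bring $n$ demand cylinders to their target pressures.
For supply cylinders of equal capacity, they decide it in $n!\poly(L)$ time, where $L$ is the binary input length.
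Their main theorem~\cite[Section~5.3]{swy} states that ETH rules out deterministic $2^{o(n\log n)}\poly(L)$ time already for three supply cylinders.

Their reduction encodes a permutation in filling orders of one prescribed shape.
Most of the work lies in calibrating the cylinders along these orders and in showing that every other order fails.

\paragraph*{Our results.}
We reprove the lower bound in full (Theorem~\ref{thm:eth}) by a reduction in which the small demand cylinders may come in any order.
There are two kinds of them, and cylinders of the same kind differ only in capacity.
Exchanging two neighbors of different kinds increases the amount drawn from the lowest supply cylinder and decreases the amount drawn from the lowest two together, or vice versa.
To leading order, both changes are fixed multiples of the product of the two capacities.
Summing over exchanges, both amounts are determined by the area under a staircase path.
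A lower bound on each amount therefore fixes this area.

The proof has two parts.
Section~\ref{sec:area} reduces 3SAT to the problem of attaining a given area, and Section~\ref{sec:lower} reduces that problem to THCP.
Table~\ref{tab:compare} compares this route with the original one.
We use no lemma of~\cite{swy}.
The only outside tools are the Chinese remainder theorem, Chebyshev's bound $O(g\log g)$ on the $g$th prime, and the clause form of ETH stated in Section~\ref{sec:model}.

\begin{table}[htb]
\centering\small
\caption{The two proofs of the lower bound.}
\label{tab:compare}
\begin{tabularx}{\linewidth}{@{}l>{\raggedright\arraybackslash}X>{\raggedright\arraybackslash}X@{}}
\toprule
 & Proof in~\cite{swy} & This proof\\
\midrule
Output & Subexponentially many instances & One instance, in polynomial time\\
Demand pressures & Calibrated along a recursively defined trajectory & Three (initial, target) pairs, in closed form\\
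Demand order & Labels, slots and clocks forced into blocks & Free, except that the probe is last\\
Error analysis & Second- and third-order penalties; scale chosen by sign preservation & One second-order expansion with explicit constants\\
Supply order & General majorization theorems & One induction (Lemma~\ref{lem:small}(b))\\
\bottomrule
\end{tabularx}
\end{table}

Subexponential algorithms for 3SAT were announced in October 2026; see~\cite{openai} and the account in~\cite{mit}.
If they are correct, every statement conditional on ETH holds vacuously.
We make no use of them, and our reduction (Theorem~\ref{thm:reduction}) is unconditional.
For example, it turns a $2^{O(n)}\poly(L)$-time algorithm for THCP into a $2^{O(m/\log m)}$-time algorithm for 3SAT with $m$ clauses.
For sparse formulas, this would beat the running times reported in~\cite{mit}.

\paragraph*{Related work.}
Several ideas below come from~\cite{swy}.
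In Lemma~\ref{lem:gss}, these are the block patterns, the grouping of literal occurrences by position, the coprime moduli, and the auxiliary digits.
That lemma adapts their reduction to \textsc{Exact Permutation Sum}, and it avoids their enumeration because coefficients may repeat.
The use of small demand cylinders, the final probe, the testing of an equality by two opposite inequalities, and the rescaling to integer pressures are also theirs.
Lemma~\ref{lem:small}(b) is a special case of their cascade dominance, which we prove directly.
The new ingredients are the area problem, Lemma~\ref{lem:area}, and the construction and analysis in Section~\ref{sec:lower}.

Storing logarithmically many bits in the position of one object is a standard route to $2^{\Omega(n\log n)}$ lower bounds~\cite{cps,lms,socala}.
Subset sum with a prescribed coefficient set is studied in~\cite{cjrs}.
The appearance of an area as the second-order term of a noncommutative product is classical, as in the path model of the Heisenberg group; see, e.g.,~\cite[Section~3.1]{bodart}.

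\section{Model and Basic Properties}
\label{sec:model}

\subsection{Transfers and the Decision Problem}

We recall the model of~\cite{swy} for three supply cylinders of capacity one.
Their current pressures are denoted by $p_1,p_2,p_3$.
A demand cylinder has a positive capacity, an initial pressure, and a target pressure.
All data are rationals written in binary.

A \emph{transfer} connects an unfinished demand cylinder of capacity $c$ to a supply cylinder of strictly higher pressure.
Moving an amount $g$ of hydrogen lowers the supply pressure by $g$ and raises the demand pressure by $g/c$.
The transfer ends as soon as the two pressures agree or the demand cylinder is \emph{completed}, that is, reaches its target.
A \emph{schedule} is a sequence of transfers in which a demand cylinder, once started, is completed before the next one is started.
THCP asks for a \emph{feasible} schedule, one that completes all demand cylinders.
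\emph{Cascade filling} connects a demand cylinder to the supply cylinders from lowest to highest pressure until it is completed.

\subsection{Basic Properties}

Hydrogen is conserved, and supply pressures never rise.
We repeatedly use the following restatement of the stopping rule.
\begin{itemize}
\item[(S)] Immediately after a transfer, the supply pressure is at least the demand pressure.
The two are equal unless the demand cylinder has been completed.
\end{itemize}
Applying one increasing affine map to all pressures preserves the stopping rule, and hence feasibility.

ETH asserts that, for some $c>0$, no deterministic algorithm decides 3SAT on $\nu$ variables in $O(2^{c\nu})$ time.
By the sparsification lemma~\cite{ipz}, it implies that, for some $c'>0$, no deterministic algorithm decides 3SAT with $m$ clauses in $2^{c'm}\poly(m)$ time~\cite[Theorem~14.4]{book}.
We assume that each clause has exactly three literals, possibly repeated, and that each variable occurs.
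Logarithms have base two.

\section{From 3SAT to Exact Area}
\label{sec:area}

\subsection{Subset Sum with a Coefficient Set}

\begin{lemma}
\label{lem:gss}
From a 3CNF formula $F$ with $m\ge2$ clauses, one can compute in polynomial time positive integers $V_1,\ldots,V_k,T_0$ and a set $U\supseteq\{0,1\}$ of nonnegative integers such that $k+|U|=O(m/\log m)$, and $F$ is satisfiable if and only if
\begin{equation}
 \sum_{j=1}^k V_jx_j=T_0\qquad\text{for some }x_1,\ldots,x_k\in U.
 \label{eq:gss}
\end{equation}
\end{lemma}

\begin{proof}
Let $r=\lceil\frac14\log m\rceil$ and $K=2^r$.
Split the variables into $k_v$ blocks and the clauses into $k_c$ blocks, each of size at most $r$, so that $k_0:=k_v+k_c=O(m/r)$.
Number the blocks $1,\ldots,k_0$.
A \emph{variable pattern} is a string in $\{01,10\}^r$; it gives values to the literals of a variable block.
A \emph{clause pattern} is a string in $(\{0,1\}^3\setminus\{000\})^r$; it gives satisfying values to the literal occurrences of a clause block.
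Surplus positions in a short block are ignored.
A \emph{selection} gives each block $j$ a pattern $\sigma_j$ of its own type.

Each of the $3m$ occurrences $e$ has a position $u\le3r$ in a clause block $\cl(e)$, and its literal has a position $t\le2r$ in a variable block $\var(e)$.
Call $h=(t,u)$ the \emph{class} of $e$.
Let $\varphi_h(\sigma)$ be bit $t$ of $\sigma$ if $\sigma$ is a variable pattern, and bit $u$ if it is a clause pattern.
A selection is \emph{consistent} if $\varphi_h(\sigma_{\var(e)})=\varphi_h(\sigma_{\cl(e)})$ for every class $h$ and every occurrence $e$ of that class.
Thus $F$ is satisfiable exactly when a consistent selection exists.

First, we express consistency by congruences.
Choose pairwise coprime moduli $q_*>k_0(K+1)$ and $q_h\ge2^{d_h}$, where $d_h$ is the number of occurrences of class $h$.
Specifically, give each modulus its own prime among the first $6r^2+1$, and take the least power of that prime that meets the bound.
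These primes are polylogarithmic in $m$, and $\sum_hd_h=3m$.
Hence $\Pi:=q_*\prod_hq_h$ satisfies $\log\Pi=O(m)$.
If $e_0,\ldots,e_{d_h-1}$ are the occurrences of class $h$, their comparisons all hold exactly when
\[
 \sum_i2^i\varphi_h(\sigma_{\var(e_i)})\equiv\sum_i2^i\varphi_h(\sigma_{\cl(e_i)})\pmod{q_h},
\]
because both sides are binary expansions of integers in $[0,q_h)$.
Collecting terms by block turns this condition into
\begin{equation}
 \sum_{j=1}^{k_0}\gamma_{hj}\,\varphi_h(\sigma_j)\equiv0\pmod{q_h},
 \label{eq:class}
\end{equation}
with integers $\gamma_{hj}$ that depend only on $F$.

Next, use the Chinese remainder theorem to define the integers in Table~\ref{tab:crt}.
Let $U$ consist of the codes of all patterns and the \emph{digits} $0,\ldots,K-1$.
Then $|U|\le7^r+2K=O(m^{3/4})$.

\begin{table}[htb]
\centering\small
\caption{Integers defined by their residues.}
\label{tab:crt}
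\begin{tabular}{@{}lccc@{}}
\toprule
Integer & Modulo each $q_h$ & Modulo $q_*$ & Range\\
\midrule
Code of a variable pattern $\sigma$ & $\varphi_h(\sigma)$ & $K$ & $[0,\Pi)$\\
Code of a clause pattern $\sigma$ & $\varphi_h(\sigma)$ & $-1$ & $[0,\Pi)$\\
$V_j$ for a variable block $j$ & $\gamma_{hj}$ & $1$ & $[1,\Pi]$\\
$V_j$ for a clause block $j$ & $\gamma_{hj}$ & $-1$ & $[1,\Pi]$\\
$T_0$ & $0$ & $k_vK+k_c$ & $[k_0\Pi^2,\,k_0\Pi^2+\Pi)$\\
\bottomrule
\end{tabular}
\end{table}

For $x_1,\ldots,x_{k_0}\in U$, let $S=\sum_{j\le k_0}V_jx_j$.
We claim that $S\equiv T_0\pmod\Pi$ exactly when the $x_j$ are the codes of a consistent selection.
Modulo $q_*$, each $x_j$ has a unique representative $\rho_j\in\{-1,\ldots,K\}$, and
\[
 T_0-S\equiv\sum_{\text{variable blocks }j}(K-\rho_j)+\sum_{\text{clause blocks }j}(\rho_j+1)\pmod{q_*}.
\]
The $k_0$ terms lie in $[0,K+1]$, so their sum is divisible by $q_*$ only if all of them vanish.
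They all vanish exactly when each $x_j$ is the code of a pattern of the correct type.
In that case, $S\equiv T_0\pmod{q_h}$ is condition~\eqref{eq:class}, and the claim follows.

Finally, we turn the congruence into an equation.
Let $s$ be least with $K^s>k_0\Pi$, so that $s=O(m/r)$.
Set $k=k_0+s$ and $V_{k_0+1+i}=\Pi K^i$ for $0\le i<s$.
Any solution of~\eqref{eq:gss} has $S\equiv T_0\pmod\Pi$, so $F$ is satisfiable.
Conversely, the codes of a consistent selection give $0\le S<k_0\Pi^2$, and $(T_0-S)/\Pi$ is then an integer in $[0,k_0\Pi]$.
Its $s$ digits in base $K$ extend these codes to a solution of~\eqref{eq:gss}.
All numbers have $O(m)$ bits and are computable in polynomial time.
\end{proof}

\subsection{Areas under Staircase Paths}

\noindent\textsc{Exact Area}.
We are given two nonempty lists of positive integers, the \emph{$a$-items} and the \emph{$b$-items}, and an integer $T\ge0$.
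In an order $\pi$ of all the items, the \emph{height} of an $a$-item is the sum of the $b$-items before it.
Let $\area(\pi)$ be the sum, over all $a$-items, of the item times its height.
The question is whether $\area(\pi)=T$ for some $\pi$.

\smallskip
For example, the order $b_1,a_1,b_2,a_2$ has area $a_1b_1+a_2(b_1+b_2)$.
This is the area under the path that steps right for each $a$-item and up for each $b$-item.

\begin{lemma}
\label{lem:area}
An instance of~\eqref{eq:gss} as in Lemma~\ref{lem:gss} reduces in polynomial time to an equivalent \textsc{Exact Area} instance with at most $k+2|U|$ items.
\end{lemma}

\begin{proof}
Write $U=\{0=u_0<u_1<\cdots<u_\ell\}$ and let $M=1+T_0+u_\ell\sum_jV_j$.
The $b$-items are $b_i=u_i-u_{i-1}$ for $1\le i\le\ell$.
The $a$-items are $V_1,\ldots,V_k$ and $M,M^2,\ldots,M^\ell$.
The target is $T=T_0+\sum_{i=1}^\ell u_iM^i$.
In any order, the $b$-items delimit $\ell+1$ gaps, the first of height $0$.

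Given a solution of~\eqref{eq:gss}, arrange the $b$-items by index, so that the gaps have heights $u_0,\ldots,u_\ell$.
Placing $V_j$ at height $x_j$ and $M^i$ at height $u_i$ gives area $T$.

Conversely, take an order of area $T$ in which $V_j$ has height $x_j$ and $M^i$ has height $y_i$.
No height exceeds $u_\ell$, so $\sum_jV_jx_j$ and all $y_i$ are less than $M$.
Comparing digits in base $M$ gives $\sum_jV_jx_j=T_0$ and $y_i=u_i$ for all $i$.
Thus all $\ell+1$ elements of $U$ occur as heights of gaps.
There are only $\ell+1$ gaps, so every $x_j$ lies in $U$.
\end{proof}

\section{The Lower Bound for Three Supply Cylinders}
\label{sec:lower}

\subsection{Parameters and Construction}

Fix an \textsc{Exact Area} instance with items $a_i$ and $b_j$, $\kappa$ items in all, and target $T$.
Let
\[
 N=T+\sum_ia_i+\sum_jb_j,\qquad \eps=\frac1{100N^3},\qquad \delta=\eps N.
\]
Because $N\ge2$, we have $\eps\le\delta\le1/400$; also $\delta^3=\eps^2/100$.
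Define
\[
 A=\eps\sum_ia_i,\qquad B=\eps\sum_jb_j,\qquad
 \alpha=\eps^2\sum_{i\le i'}a_ia_{i'},\qquad \beta=\eps^2\sum_{j\le j'}b_jb_{j'}.
\]
Then $A+B\le\delta$, and each of $AB$, $\alpha$, $\beta$, $\eps^2T$ is at most $\delta^2$.
The two quantities
\begin{equation}
 X^*=A+3B-AB-\alpha-3\beta-2\eps^2T,\qquad
 Z^*=2A+5B-AB-2\beta+\eps^2T
 \label{eq:star}
\end{equation}
therefore have absolute value at most $6\delta$.
They will approximate the amounts that an order of area $T$ draws from supply 1, and from supplies 1 and 2 together.
Finally, set
\begin{equation}
 \tau=\frac{6-2A+Z^*-\eps^2/2}{1+B},\qquad W=2A+\tau B,\qquad w=5-W+X^*-\eps^2.
 \label{eq:thresholds}
\end{equation}
The bounds above give $|\tau-6|\le13\delta$, $0<W\le7\delta$, and $|w-5|\le14\delta$.
All three bounds are below $1/10$.

The supply cylinders start at pressures $(3,5,6)$, and Table~\ref{tab:demands} lists the demand cylinders.
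We call the $a$- and $b$-cylinders \emph{small}.
Together they require the amount $W$, and the probe requires $w$.
Because $W<1$, every schedule satisfies
\begin{equation}
 2<p_1\le3,\qquad 4<p_2\le5,\qquad 5<p_3\le6
 \label{eq:ranges}
\end{equation}
until the probe is started.

\begin{table}[htb]
\centering\small
\caption{Demand cylinders, before the pressures are made positive integers.}
\label{tab:demands}
\begin{tabular}{@{}lccc@{}}
\toprule
Demand cylinder & Capacity & Initial pressure & Target pressure\\
\midrule
$a$-cylinder, one for each $a_i$ & $\eps a_i$ & $2$ & $4$\\
$b$-cylinder, one for each $b_j$ & $\eps b_j$ & $0$ & $\tau$\\
Probe & $4w/\eps^2$ & $3$ & $3+\eps^2/4$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Withdrawals and Area}

Fix an order $\pi$ of the items, and hence of the small cylinders.
Let $c_t$ be the capacity of the $t$th cylinder.
Let $A_t$ and $B_t$ be the total capacities of the $a$- and $b$-cylinders among the first $t$.
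Starting from $X_0=Z_0=0$, and writing $Y_t=Z_t-X_t$, define $X_t$ and $Z_t$ by
\begin{equation}
\begin{aligned}
 X_t-X_{t-1}&=c_t(1-X_t), & Z_t-Z_{t-1}&=2c_t &&\text{for an $a$-cylinder},\\
 X_t-X_{t-1}&=c_t(3-X_t), & Z_t-Z_{t-1}&=c_t(5-Y_t) &&\text{for a $b$-cylinder}.
\end{aligned}
\label{eq:rec}
\end{equation}
Lemma~\ref{lem:small} will show that $X_t$ and $Y_t$ are the amounts that the first $t$ cascade fills draw from supplies 1 and 2.
For now, \eqref{eq:rec} is only a recurrence.

\begin{lemma}[Withdrawals measure the area]
\label{lem:response}
We have $|Y_t|\le6\delta$ for all $t$.
Moreover, with $D=\area(\pi)-T$,
\[
 \bigl|X_\kappa-(X^*-2\eps^2D)\bigr|\le\frac{\eps^2}{10},\qquad
 \bigl|Z_\kappa-(Z^*+\eps^2D)\bigr|\le\frac{\eps^2}{10}.
\]
\end{lemma}

\begin{proof}
Solving~\eqref{eq:rec} for $X_t$ and then $Z_t$ shows inductively that both are nonnegative.
Step $t$ therefore raises $X$ by at most $3c_t$, and raises $Z$ by at most $(5+X_t)c_t\le6c_t$.
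Hence $X_t\le3\delta$, $Z_t\le6\delta$, and $|Y_t|\le6\delta$.

Write $\sum^a$ and $\sum^b$ for sums restricted to the positions of $a$- and $b$-cylinders.
Summing~\eqref{eq:rec} gives
\begin{equation}
 X_t=A_t+3B_t-\sum\nolimits_{u\le t}c_uX_u,\qquad
 Z_t=2A_t+5B_t-\sum\nolimits^b_{u\le t}c_uY_u.
 \label{eq:summed}
\end{equation}
The two sums have absolute values at most $3\delta^2$ and $6\delta^2$.
Thus $X_t$ is within $3\delta^2$ of $A_t+3B_t$, and $Y_t$ is within $9\delta^2$ of $A_t+2B_t$.
Substitute these estimates back into~\eqref{eq:summed} with $t=\kappa$.
With errors at most $9\delta^3<\eps^2/10$, we obtain
\[
 X_\kappa\approx A+3B-\sum\nolimits_uc_u(A_u+3B_u),\qquad
 Z_\kappa\approx 2A+5B-\sum\nolimits^b_uc_u(A_u+2B_u).
\]
Counting pairs of items evaluates all the sums involved:
\begin{align*}
 \sum\nolimits^a_uc_uA_u&=\alpha, & \sum\nolimits^a_uc_uB_u&=\eps^2\area(\pi),\\
 \sum\nolimits^b_uc_uB_u&=\beta, & \sum\nolimits^b_uc_uA_u&=AB-\eps^2\area(\pi).
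\end{align*}
By~\eqref{eq:star}, the two approximations equal $X^*-2\eps^2D$ and $Z^*+\eps^2D$.
\end{proof}

\subsection{Feasibility}

\begin{lemma}[Filling the small cylinders]
\label{lem:small}
For every order $\pi$, the following hold.
\begin{enumerate}
\item[(a)] If $Z_\kappa\ge Z^*-\eps^2/2$, then cascade filling completes the small cylinders in the order $\pi$, drawing $X_\kappa$ from supply 1 and $Y_\kappa$ from supply 2.
\item[(b)] If any schedule begins by completing the small cylinders in the order $\pi$, then $Z_\kappa\ge Z^*-\eps^2/2$, and these fills draw at most $X_\kappa$ from supply 1.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R_t=6-(2A_t+\tau B_t)+Z_t$.
By conservation, this is the pressure of supply 3 after $t$ completed fills, provided supplies 1 and 2 have given $Z_t$ in total.
An $a$-cylinder leaves $R_t$ unchanged, and a $b$-cylinder lowers it by $c_t(\tau-5+Y_t)>0$.
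By~\eqref{eq:thresholds}, we have $\tau=6-W+Z^*-\eps^2/2$, so
\begin{equation}
 R_\kappa\ge\tau\quad\Longleftrightarrow\quad Z_\kappa\ge Z^*-\eps^2/2.
 \label{eq:R}
\end{equation}

(a) We show by induction that the first $t$ fills succeed and leave $p_1=3-X_t$ and $p_2=5-Y_t$.
By~\eqref{eq:ranges}, each successive connection offers a strictly higher pressure than the demand cylinder has.
An $a$-cylinder first equilibrates with supply 1, receiving $c_t(p_1-2)$, where $p_1$ is the new pressure.
Supply 2 then completes it, since otherwise (S) would give $p_2<4$.
It has received $2c_t$ in total.
A $b$-cylinder equilibrates with supply 1 and then with supply 2, because $\tau>5$.
In terms of the new pressures, it has received $c_tp_1$ after the first transfer and $c_tp_2$ after the second.
These are exactly the equations~\eqref{eq:rec}.
If supply 3 then failed to complete the $b$-cylinder, (S) would give $p_3<\tau$, whereas conservation would give $p_3>R_t\ge R_\kappa\ge\tau$.

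(b) Let $X'_t$ and $Z'_t$ be the amounts that the first $t$ fills draw from supply 1, and from supplies 1 and 2 together.
After fill $t$, we have $p_1=3-X'_t$ and $p_2=5-Z'_t+X'_t$.
By (S), the last transfer of this fill from supply 1 leaves the demand pressure at most $p_1$.
Likewise, the last transfer from supply 1 or 2 leaves it at most $\max\{p_1,p_2\}=p_2$.
An $a$-cylinder receives only $2c_t$ altogether.
Therefore
\[
\begin{aligned}
 X'_t-X'_{t-1}&\le c_t(1-X'_t), & Z'_t-Z'_{t-1}&\le2c_t &&\text{for an $a$-cylinder},\\
 X'_t-X'_{t-1}&\le c_t(3-X'_t), & Z'_t-Z'_{t-1}&\le c_t(5-Z'_t+X'_t) &&\text{for a $b$-cylinder}.
\end{aligned}
\]
If the transfer in question does not exist, the inequality still holds: its left side is zero, and its right side is positive by~\eqref{eq:ranges}.
Solving for $X'_t$ and $Z'_t$ gives upper bounds that are non-decreasing in $X'_{t-1}$, and in $Z'_{t-1}$ and $X'_t$, respectively.
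Comparison with~\eqref{eq:rec} now yields $X'_t\le X_t$ and $Z'_t\le Z_t$ by induction.

Let $t$ be the position of the last $b$-cylinder.
Only supply 3 can complete it.
After that fill, (S) and conservation give $\tau\le p_3=R_t-Z_t+Z'_t\le R_t=R_\kappa$.
Apply~\eqref{eq:R}.
\end{proof}

\begin{lemma}
\label{lem:equiv}
The constructed instance is feasible if and only if some order has area $T$.
\end{lemma}

\begin{proof}
\emph{Completeness $(\Leftarrow)$.}
Let $\area(\pi)=T$.
By Lemmas~\ref{lem:response} and~\ref{lem:small}(a), cascade filling completes the small cylinders and leaves
\[
 (p_2-3)+(p_3-3)=5-W+X_\kappa=w+\eps^2+(X_\kappa-X^*)\ge w+\eps^2/2.
\]
Connect the probe to supply 2 and then, if necessary, to supply 3.
If it remained unfinished, (S) would leave both supplies below $3+\eps^2/4$.
It would then have received more than its requirement $w$, which is impossible.

\smallskip\noindent
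\emph{Soundness $(\Rightarrow)$.}
Take a feasible schedule, and let $E=\sum_i\max\{p_i-3,0\}$.
Initially $E=5$, and $E$ never rises.
The probe starts at pressure $3$, so by (S) every supply it uses stays at or above $3$.
Filling the probe thus lowers $E$ by exactly $w>4$.
Afterwards $E<1$, so all supply pressures are below $4$, and by (S) no small cylinder can be completed.
Hence the probe is last.

Let $\pi$ be the order of the small cylinders, and let $D=\area(\pi)-T$.
Just before the probe, \eqref{eq:ranges} and Lemma~\ref{lem:small}(b) give $w\le E=p_2+p_3-6\le5-W+X_\kappa$.
Together with~\eqref{eq:thresholds} and the other conclusion of Lemma~\ref{lem:small}(b), this shows
\[
 X_\kappa\ge X^*-\eps^2,\qquad Z_\kappa\ge Z^*-\eps^2/2.
\]
By Lemma~\ref{lem:response}, the first inequality implies $2D\le11/10$, and the second implies $D\ge-6/10$.
Because $D$ is an integer, $D=0$.
\end{proof}

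\subsection{The Reduction and the ETH Lower Bound}

\begin{theorem}
\label{thm:reduction}
A deterministic polynomial-time algorithm maps each 3CNF formula with $m\ge2$ clauses to a THCP instance that is feasible exactly when the formula is satisfiable.
The instance has three unit-capacity supply cylinders and $n=O(m/\log m)$ demand cylinders of positive rational capacity.
All its pressures are positive integers, and only three (initial, target) pairs occur.
\end{theorem}

\begin{proof}
Compose Lemmas~\ref{lem:gss}, \ref{lem:area} and~\ref{lem:equiv}; then $n=\kappa+1=O(m/\log m)$.
The explicit formulas for the entries of Table~\ref{tab:demands} can be evaluated in polynomial time.
Add $1$ to every pressure, and multiply all pressures by a common denominator of $\tau$ and $\eps^2/4$.
This makes them positive integers and preserves feasibility.
\end{proof}

\begin{theorem}[Sato, Wu and Yagiura~\cite{swy}]
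\label{thm:eth}
Under ETH, no deterministic algorithm decides THCP in $2^{o(n\log n)}\poly(L)$ time.
This remains true for exactly three supply cylinders of capacity one, positive integer initial and target pressures, and positive rational demand capacities.
\end{theorem}

\begin{proof}
The instances of Theorem~\ref{thm:reduction} have $L=\poly(m)$ and $n\log n\le Cm$ for an absolute constant $C$.
For every $\gamma>0$, such an algorithm would run in $O(2^{\gamma n\log n})\poly(L)$ time, and so would decide 3SAT in $2^{\gamma Cm}\poly(m)$ time.
Taking $\gamma=c'/C$ contradicts the clause form of ETH in Section~\ref{sec:model}.
\end{proof}

\section{Conclusion}

The difficulty of three supply cylinders comes from a single trade-off.
Increasing the area spares the highest supply cylinder but draws less from the lowest, and a feasible schedule needs a bound on both.

The same trade-off limits the dynamic program of~\cite{swy}.
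A sorted state $p$ \emph{majorizes} a sorted state $p'$ of equal sum if $p_1\le p'_1$ and $p_1+p_2\le p'_1+p'_2$.
For each completed set of demand cylinders, that program stores the \emph{frontier}: the states left by cascade filling that no other such state majorizes.
It is deduced in~\cite{swy} from ETH that frontiers can exceed $2^{O(n)}$ in size.
Our construction shows this without any hypothesis.

\begin{corollary}
For every $\ell\ge1$, some instance with three unit-capacity supply cylinders and $2\ell+1$ demand cylinders has a frontier of at least $(\ell+1)^\ell$ states.
\end{corollary}

\begin{proof}
Take $a_i=(\ell+1)^{i-1}$ and $b_i=1$ for $1\le i\le\ell$, with $T=0$.
The orders attain $(\ell+1)^\ell$ different areas.
Since $D\ge0$, Lemmas~\ref{lem:response} and~\ref{lem:small}(a) show that every order completes the small cylinders, leaving $p_1=3-X_\kappa$ and $p_1+p_2=8-Z_\kappa$.
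By Lemma~\ref{lem:response}, a larger area gives a strictly smaller $X_\kappa$ and a strictly larger $Z_\kappa$.
States of different areas are thus incomparable, and the frontier contains a state for every area.
\end{proof}

Our reduction stores the formula in the demand capacities.
It therefore leaves open the question, raised in~\cite{swy}, of a single-exponential algorithm for three equal-capacity supply cylinders and demand cylinders of unit capacity.

\paragraph*{AI use.}
This paper, including its proofs, was written by an AI model.
It has not been refereed or machine-checked.

\end{document}
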